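\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Stochastic completeness and prescribed volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar and Bessa showed that the volume condition which characterizes stochastic completeness of model manifolds is not sufficient in general.
We determine exactly which smooth volume growth functions occur for geodesically complete but stochastically incomplete manifolds.
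We also solve this problem for Cartan-Hadamard surfaces and, if the curvature is negative at the base point, for Cartan-Hadamard manifolds of any dimension.
As a consequence, the condition remains insufficient if it is imposed at every point of a negatively curved Cartan-Hadamard manifold.
A version which is uniform in the base point turns out to be sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ denotes a connected, noncompact, geodesically complete Riemannian manifold of dimension $n\geq2$, with Laplace-Beltrami operator $\Delta$ and heat kernel $p(t,x,y)$.
The total mass of $p(t,x,\cdot)$ is the probability that Brownian motion started at $x$ has not escaped to infinity by time $t$.

\begin{dfn}
The manifold $M$ is \emph{stochastically complete} if this mass equals $1$ for all $t>0$ and $x\in M$.
\end{dfn}

Let $V(x,r)$ be the volume of the ball $B(x,r)$ and $S(x,r)$ the area of its boundary, so that $V(x,r)=\int_0^rS(x,t)\,dt$.
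By a theorem of Grigor'yan \cite[Thm.~9.1]{G}, a stochastically incomplete manifold satisfies
\begin{equation}\label{eq:vol}
\int^\infty\frac{r\,dr}{\log V(x,r)}<\infty .
\end{equation}
Recently Ding, Huang, Liu, and Zhou \cite[Thm.~1.1]{DHLZ} showed that $V(x,r)$ can be replaced here by $e+\operatorname{cap}B(x,r)$, extending a result of Gu, Hao, Huang, and Sun for graphs \cite{GHHS}.

Put $m=n-1$, and let $g_{S^m}$ and $\omega$ be the metric and the area of the unit sphere.
A \emph{model manifold} is $\R^n$ with a smooth metric of the form $dr^2+f(r)^2g_{S^m}$.
About the origin it has the area function $S=\omega f^m$ and the volume function $V=\int_0^r S$.
For models, stochastic completeness is equivalent to
\begin{equation}\label{eq:conj}
\int^\infty\frac{V(x,r)}{S(x,r)}\,dr=\infty
\end{equation}
with $x$ the origin \cite[Prop.~3.2]{G}.
Grigor'yan \cite[Problem~9]{G} asked whether \eqref{eq:conj} is sufficient on every $M$.
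B\"ar and Bessa \cite[Thm.~1.3]{BB} answered this in the negative: in each dimension they constructed a stochastically incomplete connected sum on which \eqref{eq:conj} holds at some point.
They obtained one-ended examples by attaching infinitely many handles, and they showed that \eqref{eq:conj} is not necessary either.
For graphs see Huang \cite{Hu}.

This raises the question which volume functions are compatible with stochastic incompleteness.
We say that $(M,o)$ \emph{realizes} a function $V$ if $V(o,r)=V(r)$ for all $r>0$.

\begin{thm}\label{thm:main}
Let $V$ and $S$ be the volume and area functions of an arbitrary $n$-dimensional model manifold, and put $G(r)=\int_r^\infty dt/S(t)\in(0,\infty]$.
The following are equivalent.
\begin{itemize}
\item[(i)] $V$ is realized by a stochastically incomplete manifold.
\item[(ii)] $V$ is realized by a stochastically incomplete metric on $\R^n$ with a pole at $o$.
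\item[(iii)] $\displaystyle\int^\infty\frac{r\,dr}{\log(e+1/G(r))}<\infty$.
\end{itemize}
Whether or not these hold, $V$ is also realized by a metric on $\R^n$ with a pole at $o$ whose Brownian motion is recurrent.
\end{thm}

The implication (i)$\Rightarrow$(iii) follows from \cite{DHLZ} because $\operatorname{cap}B(o,r)\leq1/G(r)$.
What is new is the converse, which requires no regularity of the growth of $S$, and the last assertion.

\begin{example}
Let $S(r)\geq\exp(r^3)$ for $r\geq1$ and let $S$ be constant on each interval $[2k,2k+1]$, $k\geq1$.
Then (iii) holds, and $V/S\geq\frac12$ on $[2k+\frac12,2k+1]$.
Thus Theorem~\ref{thm:main} contains the theorem of B\"ar and Bessa.
\end{example}

One might expect nonpositive curvature to tie the volume growth more closely to Brownian motion.
The next theorem shows to what extent it does.
We write $K$ for the sectional curvature.

\begin{thm}\label{thm:CH}
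Let $\kappa\geq0$, let $N$ be an $n$-dimensional Cartan-Hadamard manifold with $K\leq-\kappa^2$, and let $V$ and $S$ be its volume and area functions about a point $o$.
If $n\geq3$, assume that $K<-\kappa^2$ at the point $o$.
Consider the $n$-dimensional Cartan-Hadamard manifolds with $K\leq-\kappa^2$ which realize $V$.
\begin{itemize}
\item[(a)] For $n\geq3$, one of them is stochastically incomplete if and only if
$$\int^\infty\frac{r\,dr}{\log V(r)}<\infty .$$
\item[(b)] For $n=2$, one of them is stochastically incomplete if and only if there are radii $r_0<r_1<\cdots\to\infty$ with
\begin{equation}\label{eq:annuli}
\sum_k(r_{k+1}-r_k)^2<\infty
\quad\mbox{and}\quad
\int_{r_k}^{r_{k+1}}(S''-\kappa^2S)\,dr\geq e^k \mbox{ for all } k.
\end{equation}
\item[(c)] One of them is always stochastically complete.
\end{itemize}
\end{thm}

The construction yields counter-examples for which \eqref{eq:conj} holds at \emph{every} point.

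\begin{thm}\label{thm:every}
Let $n\geq2$ and let $q,v:[0,\infty)\to[2,\infty)$ be nondecreasing with $\int^\infty dr/q(r)<\infty$ and $\int^\infty r\,dr/\log v(r)<\infty$.
There is a stochastically incomplete $n$-dimensional Cartan-Hadamard manifold $(M,o)$ with $K\leq-1$ such that
$$
\liminf_{R\to\infty}\frac1R\int_0^R\frac{V(x,r)}{S(x,r)}\,dr>0\quad\mbox{for every }x\in M .
$$
Moreover, for all large $r$ we have $V(o,r)\leq v(r)$, and $K\geq-q(r)^2$ on $\partial B(o,r)$.
\end{thm}

The linear rate and the conditions on $q$ and $v$ are optimal, see Remark~\ref{rem:sharp}.
Finally, one can make \eqref{eq:conj} uniform by taking the infimum over $x$.
Taking it outside the integral does not help, whatever the topology and the rate of divergence.
Taking it inside gives a true statement.

\begin{thm}\label{thm:uniform}
{\rm(a)} Let $\eps>0$ and let $\Phi:[0,\infty)\to[1,\infty)$ be nondecreasing.
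Every connected noncompact manifold of dimension $n\geq2$ carries a geodesically complete, stochastically incomplete metric such that, for every point $x$, we have $V(x,r)\geq\Phi(r)S(x,r)$ for all $r>0$ outside a set of measure at most $\eps$.

{\rm(b)} Suppose that $V(x,r)\geq\phi(r)S(x,r)$ for all $x\in M$ and $r>0$, where $\phi\geq0$ is measurable and $\int^\infty\phi\,dr=\infty$.
Then $M$ is stochastically complete.
\end{thm}

\section{The weak Omori-Yau maximum principle and sectors}

Pigola, Rigoli, and Setti \cite[Thm.~3.1]{PRS} proved that stochastic completeness is equivalent to the weak Omori-Yau maximum principle.
We use the following consequence: $M$ is stochastically incomplete if some $u\in C^2(M)$ is bounded above and satisfies $\Delta u\geq c$ on $\{u>\sup u-c\}$ for some $c>0$.
Following \cite{BB} we call such a function \emph{WOYMP-violating}.

A single sector can carry such a function.
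Bessa, Pigola, and Setti \cite[Sec.~1]{BPS} used this for a sector of a model surface; we need a version without monotonicity assumptions.

\begin{lemma}\label{lem:sector}
Let $M$ contain an open subset $(R_0,\infty)\times U$ such that $[R,\infty)\times U'$ is closed in $M$ for all $R>R_0$ and all compact $U'\subset U$.
Let $r$ be the first coordinate and let $\sigma$, $w$ be positive smooth functions of $r$.
Suppose that $|\nabla r|=1$, that $\Delta r=\sigma'/\sigma$, and that some $\beta\in C_c^\infty(U)$ with $\max\beta=1$ satisfies $|\Delta\beta|\leq Cw^{-2}$, $C>0$.
If
\begin{equation}\label{eq:sector}
\int^\infty\sigma(r)\bigl(1+w(r)^{-2}\bigr)\int_r^\infty\frac{dt}{\sigma(t)}\,dr<\infty ,
\end{equation}
then $M$ is stochastically incomplete.
\end{lemma}

\begin{proof}
Fix $R>R_0$.
By Fubini's theorem
$$
\Theta(r)=\int_r^\infty\frac1{\sigma(t)}\int_R^t\sigma\,(1+w^{-2})\,ds\,dt,\qquad r\geq R,
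$$
is finite.
It decreases to $0$, and $\Delta\Theta=-1-w^{-2}$.
Hence $u=\beta-C\Theta$ satisfies $\Delta u\geq C$ and $\sup u=1$.
Choose $c\in(0,1)$ with $c>1-C\Theta(R)$.
The set $\{u\geq c\}$ is closed in $M$ and lies in $(R,\infty)\times U$.
So $(u-c)_+^3$ extends by zero to a $C^2$-function on $M$.
Its Laplacian is at least $3C(u-c)_+^2$, hence it is WOYMP-violating.
\end{proof}

The growth of our sectors will be supplied by the next lemma.

\begin{lemma}\label{lem:reg}
Let $h$ be positive and nondecreasing on $[R,\infty)$, $R\geq0$, with $\int^\infty r\,dr/h<\infty$.
For $r\geq2R$ define $p$ and $\psi$ by
$$
\frac1{p(r)}=2\int_{r/2}^\infty\frac{dt}{h(t)},\qquad \psi(r)=\int_{2R}^rp(t)\,dt .
$$
Then $p$ increases to $\infty$, $\int^\infty dr/p<\infty$, $\psi\leq rp\leq h$, and $h(r)/r^2\to\infty$.
If $h$ is smooth, then so is $p$, and $p'\leq p^2$ for large $r$.
\end{lemma}

\begin{proof}
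Integrability of $1/p$ follows from Fubini's theorem.
Restricting the integral to $[r/2,r]$ gives $1/p\geq r/h$.
Moreover, $\frac38r^2/h(r)\leq\int_{r/2}^rt\,dt/h(t)\to0$, and for smooth $h$ we have $p'(r)=p(r)^2/h(r/2)$.
\end{proof}

\section{Stochastic incompleteness and the resolvent}

In this section we prove the necessary conditions.
The idea of truncating the resolvent, and the logarithmic test function below, are taken from \cite[Sec.~3]{DHLZ}.

\begin{lemma}\label{lem:res}
Let $M$ be stochastically incomplete and $r=d(o,\cdot)$.
There are a smooth function $u>0$ with $\int_Mu<1$, constants $\nu,C>0$, and a positive nonincreasing function $\eps$ with $\int^\infty\eps(R)\,dR<\infty$ having the following property.
For every large $R$ there is a smooth function $u_R$ with $0<u_R\leq u$,
\begin{gather}
\sup u_R+\int_M|\nabla u_R|^2\leq Ce^{-2R/\eps(R)},\label{eq:small}\\
-\int_{\{r=t\}}\partial_ru_R\geq2\nu\quad\mbox{for almost all }t\geq R.\label{eq:flux}
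\end{gather}
\end{lemma}

\begin{proof}
Let $\phi\geq0$ be smooth, supported in $B(o,1)$, with integral $1$.
The function $u=(1-\Delta)^{-1}\phi\in W^{1,2}_0(M)$ is smooth, positive, and bounded.
Since $M$ is stochastically incomplete, $\int_Mu=1-4\nu$ with $\nu>0$.
By the coarea formula, Green's formula holds on almost all balls about $o$.
Thus
$$
-\int_{\{r=t\}}\partial_ru=1-\int_{B(o,t)}u\geq4\nu\quad\mbox{for almost all }t\geq1 .
$$
Put
$$
\eps(R)=\frac8{\nu^2}\int_{\{r\geq R/2\}}\frac ur,\qquad \tau=e^{-2R/\eps(R)}\sup u .
$$
By Fubini's theorem $\eps$ is integrable.
Testing $u-\Delta u=\phi$ with $\log_+(u/\tau)$ gives $\int_{\{u>\tau\}}|\nabla u|^2/u\leq2R/\eps(R)$.
Also $\int_{\{R/2\leq r\leq R\}}u\leq\nu^2R\,\eps(R)/8$.
By the Cauchy-Schwarz inequality,
$$
\int_{\{u>\tau,\ R/2\leq r\leq R\}}|\nabla u|\leq\frac{\nu R}2 .
$$
Hence $\int_{\{u>\tau,\ r=s\}}|\nabla u|\leq\nu$ for a set of $s\in[R/2,R]$ of positive measure.

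Let $u_R=\Lambda(u)$, where $\Lambda$ is smooth, concave, and nondecreasing, $\Lambda(x)=x$ for $x\leq\tau$, and $\Lambda\leq2\tau$.
Since $0\leq\Lambda'\leq1$,
$$
\int_M|\nabla u_R|^2\leq\int_M\langle\nabla u_R,\nabla u\rangle=\int_Mu_R(\phi-u)\leq2\tau ,
$$
which gives \eqref{eq:small}.
For almost every $s$ as above, $-\int_{\{r=s\}}\partial_ru_R\geq3\nu$.
Finally, $\Delta u_R\leq u$ by concavity, and $\int_{\{r\geq R/2\}}u\leq\nu$ for large $R$.
Green's formula on $\{s\leq r\leq t\}$ now yields \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(i)$\Rightarrow$(iii)}]
By \eqref{eq:flux} and the Cauchy-Schwarz inequality, $4\nu^2G(R)\leq\int_M|\nabla u_R|^2$.
So \eqref{eq:small} gives $\log(1/G(R))\geq R/\eps(R)$ for large $R$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:CH}\,{\rm(b)}]
Let $dr^2+y(r,\theta)^2d\theta^2$ be a stochastically incomplete Cartan-Hadamard metric with $K\leq-\kappa^2$ and $S=\int y\,d\theta$.
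Then $y_{rr}\geq\kappa^2y$ and $y_r\geq\kappa y$.
For $s<r$ we have $y_r(s)\leq y(r)/(r-s)$ by convexity, and $\kappa^2\int_s^ry\leq\kappa y(r)$.
Therefore
\begin{equation}\label{eq:yr}
y_r(r)\leq\Bigl(\frac1{r-s}+\kappa\Bigr)y(r)+\int_s^r(y_{rr}-\kappa^2y) .
\end{equation}
Let $s$ be large and $s<t\leq s+1$, and suppose that
\begin{equation}\label{eq:flat}
\int_s^t(S''-\kappa^2S)\,dr\leq e^{s/\eps(s)} .
\end{equation}
Apply Lemma~\ref{lem:res} with $R=s$ and put $\ell(r)=\int u_R\,y\,d\theta$.
By \eqref{eq:flux}, $\ell'\leq-2\nu+\int u_R\,y_r\,d\theta$ on $[s,t]$.
By \eqref{eq:small} and \eqref{eq:flat}, the last term of \eqref{eq:yr} contributes at most $Ce^{-s/\eps(s)}\leq\nu$ to this integral.
Thus $(r-s)\ell'\leq-\nu(r-s)+(1+\kappa)\ell$.
Integration by parts gives $\frac\nu2(t-s)^2\leq(2+\kappa)\int_s^t\ell$.
So, with $C_0=3(2+\kappa)/\nu$, inequality \eqref{eq:flat} fails whenever
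\begin{equation}\label{eq:wide}
(t-s)^2\geq C_0\int_{\{s\leq r\leq t\}}u .
\end{equation}

Take $r_0$ large, with $\eps(r_0)\leq1$ and $C_0\int_{\{r\geq r_0\}}u\leq1$.
Let $r_{k+1}$ be the least $t\geq r_k+\eps(r_k)$ which satisfies \eqref{eq:wide} for $s=r_k$.
Then $r_{k+1}\leq r_k+1$ and $r_k\geq k\,\eps(r_k)$.
Hence $r_k\to\infty$, and the failure of \eqref{eq:flat} gives the second part of \eqref{eq:annuli}.
For each $k$, either $r_{k+1}-r_k=\eps(r_k)$ or equality holds in \eqref{eq:wide}.
Therefore $\sum(r_{k+1}-r_k)^2\leq\int_{r_0-1}^\infty\eps+1<\infty$.
\end{proof}

\section{Construction of metrics with a pole}

We complete the proof of Theorem~\ref{thm:main}; the implication (ii)$\Rightarrow$(i) is trivial.
Let $a(r,\xi)$ be a positive smooth function on $(0,\infty)\times S^m$ with $a=f$ for small $r$.
Then $dr^2+a^2g_{S^m}$ is a complete metric on $\R^n$ with a pole at the origin.
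It realizes $V$ if
\begin{equation}\label{eq:mean}
\int_{S^m}a(r,\xi)^m\,d\xi=\omega f(r)^m\quad\mbox{for all }r.
\end{equation}

\subsection*{The stochastically incomplete metric}
Assume (iii).
Then $G$ is finite and decreases to $0$.
Apply Lemma~\ref{lem:reg} to $h=\log(1/G)$ on a half-line where this is positive.
Define $\sigma=\omega w^m$ by
$$
\frac1\sigma=\frac1S+\zeta\,p\,e^{-\psi},
$$
where $\zeta\geq0$ is smooth, supported in the interior of the domain of $\psi$, and equal to $1$ for large $r$.
Then $w\leq f$, with equality for small $r$.
For large $r$ we have $\sigma\leq e^\psi/p$ and, because $\psi\leq h$,
$$
\widetilde G(r):=\int_r^\infty\frac{dt}{\sigma}=G+e^{-\psi}\leq2e^{-\psi}.
$$
So $\sigma\widetilde G\leq2/p$ is integrable at infinity, and so is $\widetilde G/\sigma=-\frac12(\widetilde G^2)'$.
Since $\sigma w^{-2}\leq\sigma(1+w^{-2m})=\sigma+\omega^2/\sigma$, condition \eqref{eq:sector} holds.

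Choose $\chi\in C^\infty(S^m)$ with mean zero, $\chi\leq1$, and $\chi=1$ on an open cap $U$.
Put
$$
a^m=w^m+(1-\chi)(f^m-w^m).
$$
Then $a\geq w>0$ and \eqref{eq:mean} holds.
Over $U$ the metric is $dr^2+w^2g_{S^m}$, so Lemma~\ref{lem:sector} applies.
This proves (iii)$\Rightarrow$(ii).

\subsection*{The recurrent metric}
Now let $f$ be arbitrary.
We insert narrow necks which are tilted against the distance spheres.
Fix $\eta\in C_c^\infty((-2,2))$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$.
For $k\geq1$ choose $\eps_k\in(0,\frac1{20})$ smaller than the minimum of $f$ on $[k-\frac12,k+\frac12]$.
Put $t_k=(r-k)/\eps_k-3\xi_1$, where $\xi_1$ is the first coordinate on $S^m\subset\R^n$.
For $|r-k|\leq\frac12$ let
$$
a^m=\eta(t_k)\,\eps_k^m+(1-\eta(t_k))\,\lambda(r),
$$
and let $a=f$ for $r\leq\frac12$.
For fixed $r$ the values of $t_k$ fill an interval of length $6$, so $1-\eta(t_k)$ has positive integral over $S^m$.
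Thus \eqref{eq:mean} determines a smooth positive function $\lambda$.
For $|r-k|\geq5\eps_k$ we get $a=f$, so the pieces fit together smoothly.

The set $\{0\leq t_k\leq1\}$ has volume $\omega\eps_k^n$, and $|\nabla t_k|^2\leq10\eps_k^{-2}$ on it.
Hence the compactly supported function $\min\{1,(1-t_k)_+\}$ has energy at most $10\omega\eps_k^{n-2}\leq10\omega$.
These functions equal $1$ on $B(o,\frac12)$ and their gradients have disjoint supports.
The mean of $j$ of them has energy at most $10\omega/j$.
So $B(o,\frac12)$ has capacity zero, which is equivalent to recurrence \cite[Thm.~5.1]{G}.
Theorem~\ref{thm:main} is proved.

\section{Construction of Cartan-Hadamard metrics}\label{sec:CH}

Necessity in Theorem~\ref{thm:CH}\,(a) is \eqref{eq:vol}, so only the existence statements remain.
We first build a slowly growing background metric whose distance spheres contain a cylinder.
All missing volume is then added by stretching this cylinder.

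We use the curvature formula of Bishop and O'Neill \cite{BO} in the following form.
Let $B$ be a surface and let $F$ have constant curvature $K_F$.
At each point, the sectional curvatures of $g_B+z^2g_F$ lie between the least and the greatest of
\begin{equation}\label{eq:BO}
K_B,\qquad\mbox{the eigenvalues of }-\frac{\Hess z}z,\qquad\frac{K_F-|\nabla z|^2}{z^2}.
\end{equation}
The last term is omitted if $\dim F=1$, and only $K_B$ occurs if $F$ is a point.

\subsection*{Step 1: The area function}
Write $S=\omega f^m$.
In normal coordinates one sees that $f$ extends to a smooth odd function with $f(r)=r-\frac{\operatorname{scal}(o)}{6nm}r^3+O(r^5)$.
If $n=2$, then $f''\geq\kappa^2f$, and we put $t_0=1$.
If $n\geq3$, choose $t_0\in(0,1]$ and $\kappa_1>\kappa$ such that $f''/f>\kappa^2$ on $[0,t_0]$ and $K\leq-\kappa_1^2$ on $B(o,t_0)\subset N$.

For $0<\delta<t_0/3$ choose a smooth function $Q$ with
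$$
Q=f''/f\mbox{ on }[0,2\delta],\qquad\kappa^2\leq Q\leq f''/f\mbox{ on }[0,t_0],\qquad Q=\kappa^2\mbox{ on }[3\delta,\infty).
$$
Let $b''=Qb$, $b(0)=0$, $b'(0)=1$.
Then $b=f$ on $[0,2\delta]$.
As $\delta\to0$, $b$ converges in $C^1([0,t_0])$ to the solution for $Q\equiv\kappa^2$.
So for $n\geq3$ we can fix $\delta$ with $b'(t_0)/b(t_0)<\kappa_1\coth(\kappa_1t_0)$.
Put
$$
A=f^m/b^{m-1},\qquad E=A''-QA .
$$
On $(0,2\delta]$ we have $A=b$ and $E=0$.

\begin{lemma}\label{lem:E}
We have $E\geq0$.
If $n\geq3$, then $E\geq e^{-Cr}A$ for some $C$ and all large $r$.
\end{lemma}

\begin{proof}
For $n=2$ we have $E=f''-Qf\geq0$.
Let $n\geq3$.
Along a geodesic issuing from a pole, let $J$ be the area density and $L$ the shape operator of the distance spheres.
Then $J'/J=\tr L$ and $L'+L^2+\mathcal R=0$, where $\mathcal R$ is the Jacobi operator.
Put $D=L-b'/b$ and $y=J/b^{m-1}$.
From $y'/y=b'/b+\tr D$ and $D'=-\mathcal R-Q-2(b'/b)D-D^2$ we obtain
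\begin{equation}\label{eq:ric}
\frac{y''}y-Q=\tr(-\mathcal R-Q)+(\tr D)^2-\tr(D^2).
\end{equation}
On $(0,t_0]$ apply this to the model with warping function $f$.
There $y=A$, $-\mathcal R=f''/f\geq Q$, and $D$ is scalar, so $E\geq0$.

On $[t_0,\infty)$ apply it to $N$.
Let $\bar b''=\kappa^2\bar b$ with $\bar b(t_0)=1$ and $\bar b'(t_0)=\kappa_1\coth(\kappa_1t_0)$.
By Riccati comparison $L\geq\bar b'/\bar b$.
Hence $D\geq c/(b\bar b)$, where the Wronskian $c=\bar b'b-\bar bb'$ is a positive constant.
Now \eqref{eq:ric} gives $y''-Qy\geq m(m-1)c^2(b\bar b)^{-2}y$.
Since $A$ is the mean of $y$ over all directions, the lemma follows.
\end{proof}

\subsection*{Step 2: The background metric}

\begin{lemma}\label{lem:back}
There is a smooth family of metrics $\gamma_r$ on $S^m$ of area $\omega$, with $\gamma_r=g_{S^m}$ for $r\leq\delta$ and $\gamma_r=\gamma$ independent of $r$ for $r\geq2\delta$, such that:
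\begin{itemize}
\item the metric $g_0=dr^2+b^2\gamma_r$ has $K\leq-\kappa^2$;
\item an open subset of $(S^m,\gamma)$ is a Riemannian product $I\times F$ of an interval and a round $(n-2)$-sphere (a point if $n=2$).
\end{itemize}
\end{lemma}

\begin{proof}
For $n=2$ take $\gamma_r=g_{S^1}$.
Let $n\geq3$, let $\eta$ be the cut-off function of the previous section, and let $\eps>0$ be small.
Define $j_0$ by $j_0''(\theta)=\eta(\theta/\eps)\cos\theta$ and $j_0(0)=j_0'(0)=0$, and put $j(\theta)=\eta(2\theta)j_0(\theta)$.
Then $j$ is supported in $(-1,1)$, $\cos\theta+j(\theta)=1$ for $|\theta|\leq\eps$, and
$$
|j|+|j'|\leq C\eps,\qquad j''\geq-C\eps
$$
with $C$ independent of $\eps$.
Fix a smooth function $\tau(r)\in[0,1]$ which is $0$ for $r\leq\delta$ and $1$ for $r\geq2\delta$.
For $|\theta|\leq\pi/2$ put
$$
\gamma_r=\mu(r)^2\bigl(d\theta^2+c^2g_{S^{m-1}}\bigr),\qquad c=\cos\theta+\tau(r)j(\theta),
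$$
where $\mu(r)$ normalizes the area to $\omega$.
Then $\mu=1+O(\eps)$ in $C^2$, and $\{|\theta|<\eps\}$ is a product for $\gamma$.

The function $b'^2-\kappa^2b^2$ has derivative $2bb'(Q-\kappa^2)$.
So it is nondecreasing, and it exceeds $1$ for $r>0$.
In particular, the model $dr^2+b^2g_{S^m}$ has $K<-\kappa^2$ for $r\leq2\delta$.
This settles $r\leq\delta$.

For $\delta\leq r\leq2\delta$ and $|\theta|\geq1$, $g_0$ is the model metric with warping function $\mu b$, so $K<-\kappa^2$ for small $\eps$.
For $\delta\leq r\leq2\delta$ and $|\theta|\leq1$ use \eqref{eq:BO} with $g_B=dr^2+(\mu b)^2d\theta^2$ and $z=\mu bc$.
All quantities differ by $O(\eps)$ from those of the model, except that $\Hess z$ has the additional term $\mu b\tau j''d\theta^2$.
This term is bounded below by $-O(\eps)$.
So again $K<-\kappa^2$ for small $\eps$.

The curvatures of $\gamma$ lie between $-c_{\theta\theta}/(\mu^2c)$ and $(1-c_\theta^2)/(\mu c)^2$, hence are at most $1+O(\eps)$.
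For $r\geq2\delta$ the curvatures of $g_0$ are convex combinations of $-Q$ and $(K_\gamma-b'^2)/b^2$.
Both are at most $-\kappa^2$ once $K_\gamma\leq(b'^2-\kappa^2b^2)(2\delta)$, which holds for small $\eps$.
\end{proof}

\subsection*{Step 3: Stretching the cylinder}
Let $s$ be the arclength coordinate on $I$.
Take any locally finite decomposition $E=\sum_kE_k$ into nonnegative smooth functions, and any nonnegative $\chi_k\in C_c^\infty(I)$ with $\int\chi_k\,ds=\omega/\vol(F)$.
Let $A_k$ be the solution of $A_k''-QA_k=E_k$ which vanishes on $(0,2\delta]$.
Then $A_k\geq0$ and $\sum_kA_k=A-b$.
On $(2\delta,\infty)\times I\times F$ replace $g_0$ by
\begin{equation}\label{eq:metric}
g=dr^2+a^2ds^2+b^2g_F,\qquad a(r,s)=b(r)+\sum_k\chi_k(s)A_k(r).
\end{equation}

\begin{lemma}\label{lem:stretch}
The resulting metric $g$ on $\R^n$ is a Cartan-Hadamard metric with $K\leq-\kappa^2$ which realizes $V$.
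\end{lemma}

\begin{proof}
Only finitely many $A_k$ are nonzero on a bounded interval, so $g$ is smooth.
It is complete because $r$ is the distance from the origin.
The sphere of radius $r$ has area $\omega b^m+\omega b^{m-1}(A-b)=S(r)$.
For \eqref{eq:metric} the quantities \eqref{eq:BO} are
\begin{equation}\label{eq:curv}
-\frac{a_{rr}}a,\qquad-\frac{b''}b,\qquad-\frac{a_rb'}{ab},\qquad\frac{K_F-b'^2}{b^2}.
\end{equation}
The second and fourth are curvatures of $g_0$.
We have $a_{rr}\geq Qa\geq\kappa^2a$.
So $e^{\kappa r}(a_r-\kappa a)$ is nondecreasing in $r$, and $a_r\geq\kappa a$.
Likewise $b'\geq\kappa b$.
Thus the first and third quantities are also at most $-\kappa^2$.
\end{proof}

\subsection*{Step 4: The stochastically incomplete metrics}
We use two pieces, $E_1$ and $E_2=E-E_1$.
Choose $\chi_1$ and $\chi_2$ with disjoint supports and with $\chi_1$ equal to a constant $c>0$ on an open interval $I'$.
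Over $U=I'\times F$ we have $a=w:=b+cA_1$.
We claim that $g$ is stochastically incomplete if
\begin{equation}\label{eq:ww}
\int^\infty\frac w{w'}\,dr<\infty .
\end{equation}
Indeed, $x(r)=w(r)^{-1}\int_1^rw$ satisfies $x^2w'/w=x-xx'$, so $\int_1^Tx^2w'/w\leq\int_1^Tx$.
The Cauchy-Schwarz inequality then gives $\int_1^Tx\leq\int_1^Tw/w'$.
As $b$ and $w$ increase, $\sigma=wb^{m-1}$ satisfies $\sigma(r)^{-1}\int_1^r\sigma(1+w^{-2})\leq Cx(r)$.
So \eqref{eq:sector} holds by Fubini's theorem, and Lemma~\ref{lem:sector} applies with $\beta=\beta(s)$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:CH}\,{\rm(a)}]
Apply Lemma~\ref{lem:reg} to $h=\frac14\log V$.
We have $V\leq rS$ and $h/r^2\to\infty$, while $b$ grows at most exponentially.
So Lemma~\ref{lem:E} gives
\begin{equation}\label{eq:big}
A\geq V^{1/2}\quad\mbox{and}\quad E\geq V^{1/2}\quad\mbox{for large }r.
\end{equation}
On the other hand, for large $r$,
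$$
\kappa^2e^\psi\leq(e^\psi)''=(p'+p^2)e^\psi\leq2h^2e^h\leq V^{1/2}.
$$
Hence we can choose $0\leq E_1\leq E$ with $E_1=(e^\psi)''-\kappa^2e^\psi$ for large $r$.
Then $A_1-e^\psi$ and $b$ solve $y''=\kappa^2y$ for large $r$.
Since $\psi/r\to\infty$, we get $w/w'\sim1/p$, and \eqref{eq:ww} holds.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:CH}\,{\rm(b)}]
Put $\lambda_k=r_{k+1}-r_k$.
Discarding finitely many radii and renumbering preserves \eqref{eq:annuli}, so we may assume $r_0\geq1$ and $\kappa\lambda_k\leq\frac12$.
For $r\geq1$ we have $2\pi E=S''-\kappa^2S$.
Multiplying $E$ by a cut-off function we obtain $0\leq E_1\leq E$ with $\int_{r_k}^{r_{k+1}}E_1=e^k/(4\pi)$ for all $k$.
For $r\geq1$ we have $cE_1\leq w''\leq\kappa w'+cE_1$, and therefore
$$
\frac{ce^k}{4\pi}\leq w'(r_{k+1})\leq e^{1/2}\bigl(w'(r_k)+ce^k\bigr).
$$
It follows that $C^{-1}e^k\leq w'\leq Ce^k$ on $[r_k,r_{k+1}]$.
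Consequently
$$
\int_{r_0}^\infty\frac w{w'}\,dr\leq C'\sum_k\lambda_ke^{-k}\Bigl(1+\sum_{i\leq k}e^i\lambda_i\Bigr).
$$
This is finite because $2\lambda_i\lambda_k\leq\lambda_i^2+\lambda_k^2$ and $\sum\lambda_k^2<\infty$.
\end{proof}

\subsection*{Step 5: The stochastically complete metric}

\begin{proof}[Proof of Theorem~\ref{thm:CH}\,{\rm(c)}]
Decompose $E=\sum_{k\geq0}E_k$ with $\supp E_k\subset[k,k+2]$.
Choose disjoint subintervals of $I$ with lengths proportional to $(k+1)^{-3/2}$.
In the $k$-th one choose functions $\chi_k$ and $\beta_k$ with compact support such that $0\leq\beta_k\leq1$, $\beta_k=1$ near $\supp\chi_k$, and $|\beta_k''|\leq C(k+1)^3$.
Fix $\vartheta\in C_c^\infty((-1,4))$ with $\vartheta(t)=t$ on $[0,3]$.
For $r>1$ put
$$
\rho=r-\sum_k\beta_k(s)\,\vartheta(r-k)
$$
over $I\times F$, and $\rho=r$ elsewhere.
Then $\rho-r$, $\rho_r$, and $\rho_{rr}$ are bounded.
Away from $I\times F$, $\Delta\rho=mb'/b$ is bounded.
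Over $I\times F$,
$$
\Delta\rho=\rho_{rr}+\Bigl(\frac{a_r}a+(m-1)\frac{b'}b\Bigr)\rho_r+\frac1a\Bigl(\frac{\rho_s}a\Bigr)_s .
$$
If $s$ lies in no $\supp\chi_k$, then $a=b\geq r$ nearby, and the last term is $O(r)$.
If $s\in\supp\chi_k$, the last term vanishes and $\rho_ra_r/a$ is bounded uniformly in $k$.
Indeed, $a=b$ for $r\leq k$, and $\rho_r=0$ for $k\leq r\leq k+3$.
For $r\geq k+3$ we have $a_r/a\leq1+\kappa$ by \eqref{eq:yr}, since $a_{rr}=\kappa^2a$ on $[r-1,r]$.

Thus $\rho\to\infty$ at infinity and $\Delta\rho\leq C\rho$ outside a compact set.
By Khas'minskii's test \cite[Ch.~3]{PRS}, the existence of such a function implies stochastic completeness.
\end{proof}

\section{Construction of the counter-examples}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $p_0$ be the function $p$ of Lemma~\ref{lem:reg} for $h=\log v$.
Put $P=\max\{2,c_n\min(p_0,q)\}$, where $c_n\in(0,1/n]$ is a small constant depending only on $n$.
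Then $P$ is nondecreasing and $\int^\infty dr/P<\infty$.
Choose a smooth function $W$ with $4\leq W\leq P^2$ such that $W=4$ on $[0,4]$ and, for $k\geq1$,
$$
W=P(4^k)^2\mbox{ on }[\tfrac32\cdot4^k,\tfrac52\cdot4^k],\qquad W=4\mbox{ on }[3\cdot4^k,4^{k+1}].
$$
Let $N$ be the model with $f''=Wf$.
It has $K\leq-4$.
By Sturm comparison, $f\leq e^{rP}$ and $f'/f\leq2P$ for $r\geq1$, and $f(\frac52\cdot4^k)\geq\cosh(4^kP(4^k))$.
Hence $\log V\leq nrP\leq\log v$ for large $r$, and
$$
\int^\infty\frac{r\,dr}{\log V}\leq C\sum_k\frac{4^k}{P(4^k)}<\infty .
$$
Carry out the construction of Section~\ref{sec:CH} with $\kappa=1$.
By \eqref{eq:ric}, for $r\geq1$,
$$
A''/A=1+m(W-1)+m(m-1)(f'/f-b'/b)^2 .
$$
In particular $E\geq3A$, so \eqref{eq:big} holds for $n=2$ as well.
Choosing $E_1$ as in the proof of part (a), we obtain a stochastically incomplete Cartan-Hadamard manifold $M$ with $K\leq-1$ which realizes $V$.

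For large $r$ we have $p\leq nP$ and $A_1\sim e^\psi\leq V^{1/4}$.
Hence $A_2=A-b-A_1\sim A$, while $A_2'\leq A'$ and $A_2''\leq A''$.
So each of the functions $y=b,A_1,A_2$ satisfies $y'\leq C_nPy$ and $y''\leq C_nP^2y$ for large $r$, with $C_n$ depending only on $n$.
The same then holds for $a$.
The curvature of $g_0$ is bounded and $b'/b\to1$.
Thus \eqref{eq:curv} gives $K\geq-C_nP^2\geq-q^2$ for large $r$, provided $C_nc_n^2\leq1$.

Finally, let $x\in M$ and $d=d(o,x)$.
On $[3\cdot4^k+1,4^{k+1}]$ we have $f'/f\leq2\coth2<3$.
Hence $S\leq e^{3m}V$ on $[\alpha,\beta]=[3\cdot4^k+2,4^{k+1}]$.
Since $V(r-d)\leq V(x,r)\leq V(r+d)$, for large $k$
$$
\int_{\alpha+d}^{\beta-d}\frac{S(x,r)}{V(x,r)}\,dr\leq\log\frac{V(\beta)}{V(\alpha)}\leq e^{3m}(\beta-\alpha).
$$
As in \cite[Sec.~4]{BB}, the Cauchy-Schwarz inequality turns this into a lower bound:
$$
\int_{\alpha+d}^{\beta-d}\frac{V(x,r)}{S(x,r)}\,dr\geq\frac{(\beta-\alpha-2d)^2}{e^{3m}(\beta-\alpha)}\geq\frac{4^k}{2e^{3m}}
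$$
for large $k$.
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}\,{\rm(a)}]
Let $X$ be the given manifold.
We may assume $\eps\leq1$, and it suffices to bound the measure of the exceptional set by $5\eps$.

First we need one complete, stochastically incomplete metric $g_0$ on $X$.
Thickening a properly embedded ray gives a properly embedded tube $[0,\infty)\times\overline D_3$, where $D_i\subset\R^m$ is the open ball of radius $i$.
Let $\rho\geq0$ be a smooth proper function on $X$ which equals the first coordinate $r$ on $[1,\infty)\times D_2$.
By a partition of unity there is a metric $g_0\geq d\rho^2$ which equals $dr^2+\exp(2r^3)g_{\R^m}$ on $[2,\infty)\times D_1$.
It is complete, and it is stochastically incomplete by Lemma~\ref{lem:sector}.
We write $d_0$ and $V_0$ for its distance and volume functions, and $|x|=d_0(o,x)$.

Let $\{z_j\}$ be a maximal $\eps$-separated subset of $(X,g_0)$.
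By \cite[Thm.~6.2]{G} there is a bounded positive solution of $\Delta u=u$.
Let $\Gamma_j$ be the Green function of $1-\Delta$ with pole $z_j$.
Choose $c_j>0$ such that $\tilde u=u-\sum c_j\Gamma_j$ is positive at some point.
By Harnack's principle, $\tilde u$ is smooth and $\Delta\tilde u=\tilde u$ away from the $z_j$.
As $n\geq2$, $\tilde u$ tends to $-\infty$ at each $z_j$.
Choose $\delta_j>0$, smaller than the injectivity radius at $z_j$, such that $\sum\delta_j<\eps/2$ and $\tilde u<0$ on the disjoint closed balls $B_j=B(z_j,\delta_j)$.
The function $\tilde u_+^3$ vanishes near these balls and satisfies $\Delta\tilde u_+^3\geq3\tilde u_+^3$.
So it is WOYMP-violating for every metric which agrees with $g_0$ outside $\bigcup B_j$.

In polar coordinates on $B_j$ write $g_0=dt^2+g_t$.
Replace it by $g=dt^2+\lambda_j(t)^2g_t$, where $\lambda_j\geq1$ equals $1$ near $0$ and $\delta_j$, and is so large in between that
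$$
\vol_g(B_j)\geq\Psi(3|z_j|+6),\qquad\Psi(t):=\eps^{-1}2^{t+1}\Phi(t)\,V_0(o,t+1).
$$
Radial segments keep their length.
Rerouting a minimal $g_0$-geodesic through the centers of the balls it meets, each at most once, shows that $d_0\leq d\leq d_0+\eps$.
In particular, $g$ is complete.

Let $x\in X$ and $r\geq3\eps$.
Either $y=x$ or a point $y$ with $d_0(x,y)=r-3\eps$ satisfies
$$
|y|\geq\max\{|x|,\,r-3\eps-|x|\}\geq\tfrac13(|x|+r)-\eps .
$$
Pick $j$ with $d_0(y,z_j)\leq\eps$.
Then $B_j\subset B(x,r)$ and $|x|+r\leq3|z_j|+6$.
Therefore $V(x,r)\geq\Psi(|x|+r)$.

The radii $r$ for which $r<3\eps$ or $\partial B(x,r)$ meets some $B_j$ form a set of measure at most $3\eps+2\sum\delta_j\leq4\eps$.
Let $T_k$ be the set of the other $r\in[k,k+1)$ for which $V(x,r)<\Phi(r)S(x,r)$.
On $T_k$ we have $S(x,r)\geq\eps^{-1}2^{k+1}V_0(o,|x|+k+1)$.
By the coarea formula,
$$
\int_{T_k}S(x,r)\,dr\leq\vol\Bigl(B(x,k+1)\setminus\bigcup B_j\Bigr)\leq V_0(o,|x|+k+1).
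$$
So $T_k$ has measure at most $2^{-k-1}\eps$.
Summing over $k\geq0$ finishes the proof.
\end{proof}

\section{Stochastic completeness and uniform volume growth}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}\,{\rm(b)}]
There are $c>0$ and compact sets $T_1,T_2\subset(0,\infty)$ of positive measure on which $\phi\geq c$, such that $\min T_2\geq2\alpha+1$, where $\alpha=\max T_1$.
Let $\Lambda_i(t)$ be the measure of $T_i\cap[t,\infty)$ and put
$$
F_i(x)=\int_{T_i}V(x,r)\,dr=\int_M\Lambda_i(d(x,y))\,dy .
$$
The function $\Lambda_i$ is $1$-Lipschitz and locally constant outside $T_i$.
So $F_i$ is locally Lipschitz, and
$$
|\nabla F_i(x)|\leq\vol\{y\,|\,d(x,y)\in T_i\}=\int_{T_i}S(x,r)\,dr\leq F_i(x)/c .
$$
Thus $\log F_i$ is globally Lipschitz.
Fix $o\in M$.
For some $C$, all $R\geq\alpha$, and all $z\in B(o,R)$ we obtain
$$
V(z,\alpha)\geq e^{-CR}\quad\mbox{and}\quad V(z,2\alpha+1)\leq e^{CR}.
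$$
For each $y\in B(o,R+1)$ there is $z\in B(o,R-\alpha)$ with $d(y,z)\leq\alpha+1$, and then $B(z,\alpha)\subset B(o,R)\cap B(y,2\alpha+1)$.
We compute the measure of
$$
\{(y,y')\in B(o,R+1)\times B(o,R)\,|\,d(y,y')\leq2\alpha+1\}
$$
in both orders and find $e^{-CR}V(o,R+1)\leq e^{CR}V(o,R)$.
By iteration, $\log V(o,R)\leq C'R^2$ for large $R$.
Grigor'yan's theorem \cite[Thm.~9.1]{G} now shows that $M$ is stochastically complete.
\end{proof}

\section{Concluding remarks}

\begin{rem}\label{rem:sharp}
On a Cartan-Hadamard manifold with $K\leq-1$ we have $\partial_rS\geq mS$, hence $V/S\leq1/m$.
So the integral in Theorem~\ref{thm:every} cannot grow faster than linearly.
The condition on $v$ is necessary by \eqref{eq:vol}.
The condition on $q$ is necessary by a theorem of Hsu \cite{Hsu}: a bound $\operatorname{Ric}\geq-Cq(r)^2$ with $q$ increasing and $\int^\infty dr/q=\infty$ implies stochastic completeness.
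\end{rem}

\begin{rem}
The criteria (a) and (b) of Theorem~\ref{thm:CH} are really different.
Suppose a Cartan-Hadamard surface is flat on the annuli $\{2k\leq r\leq2k+1\}$.
Then \eqref{eq:annuli} fails for $\kappa=0$, so the surface is stochastically complete however fast its volume grows.
In higher dimensions the term $(\tr D)^2-\tr(D^2)$ in \eqref{eq:ric} removes this obstruction.
The strict inequality at $o$ was used to make this term positive and to create the cylinder in Lemma~\ref{lem:back}.
We do not know whether it can be dropped for $n\geq3$.
\end{rem}

\end{document}
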